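\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\jump}{\vskip 2mm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zero}{\boldsymbol{0}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}

\begin{document}
\title[Milnor and Tjurina numbers of space curves]{The quotient of the Milnor and Tjurina numbers of complete intersection curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Greuel showed that the Milnor and Tjurina numbers of a complete intersection curve singularity satisfy \(\mu/\tau<2\). We prove that \(2\) can be replaced by a smaller absolute constant, independent of the embedding dimension. We also prove that \(\mu/\tau<3/2\) in \(\CC^3\), and that \(\mu/\tau<2-1/(N-1)\) in \(\CC^N\) for \(N\geq3\). These last bounds follow from an inequality for the K\"ahler differentials of an arbitrary reduced curve, which also gives a short elementary proof of the \(4/3\) bound for plane curves. For ordinary singularities the optimal asymptotic constant is shown to be \(\sqrt2\).
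\end{abstract}

\maketitle

\section{Introduction}

Let \((C,\zero)\subset(\CC^N,\zero)\) be a singular germ of reduced complete intersection curve, with local ring \(\OO\), delta invariant \(\delta\) and \(r\) branches. Its Milnor number, see \cite{BG}, and its Tjurina number are
\[ \mu=2\delta-r+1,\qquad \tau=\dim_\CC \operatorname{Ext}^1_\OO(\Omega^1_{C,\zero},\OO). \]
The first one is the first Betti number of the Milnor fiber and the second one is the dimension of the base of the miniversal deformation. An upper bound for \(\mu/\tau\) therefore tells how many deformations are forced by the topology. In every embedding dimension one has \(1\leq\mu/\tau<2\), see Dimca and Greuel \cite[Thm. 1.1]{DG}.

\jump

For plane curves, Dimca and Greuel asked whether \(\mu/\tau<4/3\). This was proved for semi-quasi-homogeneous germs in \cite{AB}. For branches, Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM} deduced it from their formula for the minimal Tjurina number of an equisingularity class, and Genzmer and Hernandes \cite{GH} obtained it independently. Almir\'on \cite{Alm} settled the general case by means of the surface \(z^2=f(x,y)\). In the same paper he posed the problem of finding the optimal bound for isolated complete intersection singularities of any dimension and codimension. Ma and Zuo \cite{MZ} have recently solved it for hypersurfaces.

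\jump

All these proofs depend on having a single equation. For curves which are not plane, the bound \(4/3\) is known for branches with the semigroup of a plane branch \cite[Cor. 1]{Alm}. To our knowledge, no general bound better than \(2\) was available, even in \(\CC^3\). This paper deals with the one-dimensional case of \cite[Problem 1]{Alm}:

\begin{ques}\label{question}
What is the best upper bound for \(\mu/\tau\) among complete intersection curve singularities in \(\CC^N\), \(N\geq3\)? In particular, can \(\mu/\tau\) be arbitrarily close to \(2\), with \(N\) fixed or with \(N\) growing?
\end{ques}

We show that the answer to the second part is negative in both cases. More precisely, we prove the following.
\begin{enumerate}[(a)]
\item If \(N\geq3\), then \(\mu/\tau<2-1/(N-1)\). In particular \(\mu/\tau<3/2\) in \(\CC^3\), see Corollary \ref{cor:N}. This comes from Theorem \ref{thm:reduced}, which holds for all reduced curves.
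\item In every embedding dimension \(\mu/\tau<2-10^{-7}\), see Theorem \ref{thm:gap}.
\item An ordinary complete intersection singularity of multiplicity \(m\) satisfies \(\tau\geq\mu/\sqrt2-m\), and the constant \(\sqrt2\) is optimal, see Theorem \ref{thm:ordinary}.
\end{enumerate}
Hence the supremum of \(\mu/\tau\) over all complete intersection curves lies in \([\sqrt2,2)\). We expect it to be \(\sqrt2\), but we have not been able to prove this, so the first part of Question \ref{question} remains open. The point of (b) is its uniformity, and we have not tried to optimize the number \(10^{-7}\).

\jump

We regard the Puiseux expansions of \(C\) as a finite set of points over a valuation ring, so that \(\mu\) and \(\tau\) become indices of two interpolation problems. For (a) we compare these problems by a determinant, removing the points in a greedy order reminiscent of \cite{Bha}. For (b) we count Kähler forms below a threshold, in the spirit of the length estimates of \cite{MZ}, and there are two regimes. If one equation carries a definite proportion of the Jacobian, we use a partition into linearly independent sets, an idea applied to regularity bounds in \cite{NT}. Otherwise we apply Riemann--Roch on the total space of a generic smoothing. The use of cycles close to half the canonical cycle in this step is suggested by \cite{KN}.

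\section{Preliminaries}\label{sec:prelim}

In this section and the next one, \((C,\zero)\subset(\CC^N,\zero)\) is any singular reduced curve, of multiplicity \(m\). Let \(\widetilde\OO\) be the normalization of \(\OO\), let \(\widetilde\Omega\) be its module of differentials, and let \(\Omega\subset\widetilde\Omega\) be the image of \(\Omega^1_{C,\zero}\). We set
\[ \rho:=\dim_\CC\Omega/d\OO,\qquad \kappa:=\mu/2-\rho. \]
Notice that \(\dim\widetilde\Omega/d\OO=\delta-r+1\). For a complete intersection, \(\tau=\delta+\dim\widetilde\Omega/\Omega\), and this is also the colength in \(\OO\) of the ideal of maximal minors of the Jacobian matrix, see \cite{DG}. Thus, for complete intersections,
\begin{equation}\label{eq:tau}
\mu-\tau=\rho,\qquad \tau=\mu/2+\kappa.
\end{equation}

Take generic linear coordinates \((x,y_1,\dots,y_{N-1})\). Let \(e\) be the least common multiple of the multiplicities of the branches, and put \(V=\CC[[t]]\), \(x=t^e\). The valuation \(\nu\) of \(V\) and the length \(\ell\) of \(V\)--modules are normalized by \(\nu(x)=\ell(V/xV)=1\). The valuation of a vector is the least valuation of its entries.

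\jump

The Puiseux expansions of \(C\), with all their conjugates, form a set \(Z\subset(xV)^{N-1}\) of \(m\) points. We write \(y_i(p)\) for the coordinates of \(p\in Z\), and \(y_i'(p)\in V\) for their derivatives with respect to \(x\). Inside the ring \(V^Z\) of functions on \(Z\), consider
\[ R:=V[y_1,\dots,y_{N-1}]\big|_Z,\qquad M:=R+Ry_1'+\dots+Ry_{N-1}'. \]
They are obtained from \(\OO\) and \(\Omega/dx\) by extending scalars from \(\CC\{x\}\) to \(V\). For a submodule \(L\subset V^Z\) we write \([L]:=\ell(V^Z/L)\). The discriminant of \(\widetilde\OO\) over \(\CC\{x\}\) has order \(m-r=\dim\widetilde\Omega/\widetilde\OO dx\), so \([\widetilde\OO\otimes V]=(m-r)/2\). Therefore \([R]=\delta+(m-r)/2\) and \([M]=\dim\widetilde\Omega/\Omega-(m-r)/2\), that is,
\begin{equation}\label{eq:index}
2[R]=\mu+m-1,\qquad \kappa=[M]+\frac{m-1}{2}.
\end{equation}

For \(Z'\subset Z\), let \(R_{Z'},M_{Z'}\subset V^{Z'}\) be the restrictions of \(R\) and \(M\). For \(p\in Z'\), let \(\alpha_{Z'}(p)\) be the least valuation at \(p\) of an element of \(R\) vanishing on \(Z'\setminus p\). Define \(\beta_{Z'}(p)\) in the same way with \(M\). Then
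\begin{equation}\label{eq:step}
[R_{Z'}]=[R_{Z'\setminus p}]+\alpha_{Z'}(p),\qquad [M_{Z'}]=[M_{Z'\setminus p}]+\beta_{Z'}(p).
\end{equation}
Finally, differentiation lowers \(\nu\) by at most one, and hence
\begin{equation}\label{eq:lipschitz}
\nu(u(p)-u(q))\geq\nu(p-q)-1\qquad\text{for all } u\in M \text{ and } p,q\in Z.
\end{equation}

\section{The non-exact differentials of a reduced curve}

\begin{lemma}\label{lem:det}
Let \(Z'\subset Z\), and let \(p\in Z'\) be a point where \(\beta_{Z'}\) is maximal. Then
\[\alpha_{Z'}(p)\leq N\beta_{Z'}(p)+N-1.\]
\end{lemma}

\begin{proof}
Put \(\beta=\beta_{Z'}(p)\). By a form we mean an expression \(\eta=h_0dx+\sum h_idy_i\) with \(h_i\in R\). Its value at \(q\in Z\) is \(\eta(q)=h_0(q)+\sum h_i(q)y_i'(q)\). Choose a form \(\eta_0\) which vanishes on \(Z'\setminus p\) and has \(\nu(\eta_0(p))=\beta\).

Fix \(1\leq i\leq N-1\) and let \(\zeta_i=x^{\beta+1}(dy_i-y_i'(p)dx)\). For each \(q\in Z'\setminus p\), choose \(l_q\) among the functions \(y_j-y_j(p)\) so that \(\nu(l_q(q))=\nu(p-q)\). By Equation \eqref{eq:lipschitz}, the quotient \(\zeta_i(q)/l_q(q)\) has valuation at least \(\beta\geq\beta_{Z'}(q)\). It is therefore the value at \(q\) of a form \(\varepsilon_{i,q}\) vanishing on \(Z'\setminus q\). The form
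\[ \eta_i:=\zeta_i-\sum_{q\in Z'\setminus p}l_q\,\varepsilon_{i,q} \]
vanishes on \(Z'\). Since \(l_q(p)=0\), its coefficients at \(p\) are those of \(\zeta_i\).

Let \(h\in R\) be the determinant of the matrix of coefficients of \(\eta_0,\dots,\eta_{N-1}\). At \(q\in Z'\setminus p\) this matrix annihilates \((1,y_1'(q),\dots,y'_{N-1}(q))\), so \(h(q)=0\). At \(p\) we get \(h(p)=x^{(N-1)(\beta+1)}\eta_0(p)\).
\end{proof}

\begin{theorem}\label{thm:reduced}
For any singular reduced curve in \((\CC^N,\zero)\),
\[ 2N\dim_\CC\Omega/d\OO\ \leq\ (N-1)\mu+(N-3)(m-1)-2(N-2). \]
\end{theorem}

\begin{proof}
Remove the points of \(Z\) one at a time, always as in Lemma \ref{lem:det}, until a set \(Z'=\{p,q\}\) is left. For this set, \([R_{Z'}]\leq\nu(p-q)\leq[M_{Z'}]+1\) by Equation \eqref{eq:lipschitz}. Adding up with Equation \eqref{eq:step},
\[ [R]\leq N[M]+(N-1)(m-2)+1. \]
By Equation \eqref{eq:index} this reads
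\begin{equation}\label{eq:main}
\mu\leq 2N\kappa+(N-3)(m-1)-2(N-2),
\end{equation}
which is the claimed inequality.
\end{proof}

\begin{corollary}\label{cor:N}
Any plane curve singularity satisfies \(4\tau-3\mu\geq m-1\). Any complete intersection curve singularity in \(\CC^N\), \(N\geq3\), satisfies
\[ \frac\mu\tau<2-\frac1{N-1}. \]
\end{corollary}

\begin{proof}
For \(N=2\), combine Equations \eqref{eq:tau} and \eqref{eq:main}. For \(N\geq3\), Equation \eqref{eq:index} gives \(m-1\leq2\kappa\). Hence \(\mu<(4N-6)\kappa\), and \(\tau>(N-1)\mu/(2N-3)\).
\end{proof}

For a branch, \(\kappa=\dim\widetilde\Omega/\Omega\) is the number of gaps of the set of values of the K\"ahler differentials. The same argument shows that any singular branch in \(\CC^N\), \(N\geq3\), complete intersection or not, has more than \(\delta/(2N-3)\) such gaps.

\section{The extremal lattices of a complete intersection}\label{sec:lattices}

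From now on \(C\) is a complete intersection of embedding dimension \(N\geq3\), with equations \(f_1,\dots,f_c,g\in\mm^2\), where \(c=N-2\). We denote by \(S\) the surface \(f_1=\dots=f_c=0\), and by \(A\) the \(c\times N\) Jacobian matrix of \(f=(f_1,\dots,f_c)\). For \(p\in Z\), let
\[1\leq a_1(p)\leq\dots\leq a_{c+1}(p)\]
be the valuations of the elementary divisors of the Jacobian matrix of \((f,g)\) at \(p\). We set
\[ T(p):=a_1(p)+\dots+a_c(p),\qquad G(p):=a_{c+1}(p),\qquad K(p):=T(p)+G(p), \]
and we write \(T,G,K\) for the sums of these numbers over \(Z\).

\jump

The maximal minors of the Jacobian matrix of \((f,g)\) at \(p\) are multiples of \(\det\partial(f,g)/\partial y\). This determinant generates the Dedekind different of the complete intersection \(R\) over \(V\), see \cite[\S10]{Kunz}. So it generates over \(V^Z\) the conductor of \(R\subset V^Z\), and
\begin{equation}\label{eq:conductor}
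K(p)=\alpha_Z(p),\qquad K=2[R]=\mu+m-1.
\end{equation}

\begin{lemma}\label{lem:generic}
After replacing each \(f_j\) by \(f_j-\lambda_jg\), with \(\lambda\in\CC^c\) generic, the following hold.
\begin{enumerate}[(a)]
\item The surface \(S\) has an isolated singularity.
\item For all \(p\in Z\), the elementary divisors of \(A(p)\) have valuations \(a_1(p),\dots,a_c(p)\).
\item Along any non-constant analytic arc in \((S,\zero)\), the order of \(g\) is greater than the orders of all the elementary divisors of \(A\).
\end{enumerate}
\end{lemma}

\begin{proof}
The new surface is the preimage under \((f,g)\) of a generic line. This line meets the germ of the discriminant only at the origin, which gives (a). For (b), notice that for \(j\leq c\) the \(j\times j\) minors of \(c\) generic linear combinations of the rows of a matrix over \(V\) generate the same ideal as all its \(j\times j\) minors.

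For (c), consider the family \(\{f-\lambda g=0\}\subset\CC^N\times\CC^c\). Its smooth part satisfies Whitney's condition (a) along \(\{\zero\}\times\CC^c\) at generic points \cite{Whi}. Along the fiber \(S\), its conormal vectors are \((uA,-gu)\), with \(u\) a row vector. Given an arc, choose \(u(t)\) with \(u(0)\neq0\) such that \(uA\) has the order of the last elementary divisor of \(A\). The limit of the corresponding tangent hyperplanes contains \(\{\zero\}\times\CC^c\), so \(g\) has greater order than \(uA\).
\end{proof}

We fix such equations until the end of Section \ref{sec:gap}. A \emph{lattice} of rank \(n\) is a direct sum \(\LL=\bigoplus_{p\in Z}\LL_p\) of free \(V\)--modules \(\LL_p\subset\CC((t))^n\) of rank \(n\). We put
\[ |\LL|:=\sum_p\nu(\det\LL_p),\qquad H(\LL):=\ell\big(R^n/(R^n\cap\LL)\big). \]
The lattices of rank one are \(L_D=\bigoplus x^{D(p)}V\), with \(D\colon Z\to\frac1e\mathbb Z\). For them we just write \(|D|\) and \(H(D)\). For \(0<\theta<1\), define
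\[ \Psi(\theta):=\max_D\big(\theta|D|-H(D)\big). \]
The maximum exists because \(H(D)=H(D_+)\geq|D_+|-[R]\), where \(D_+\) is the positive part of \(D\). If it is attained at \(D\), we say that \(D\) is \emph{\(\theta\)--extremal}. In that case \(D\geq0\), and comparison with the zero function gives \(H(D)\leq\theta|D|\).

\begin{lemma}\label{lem:cut}
If \(D\) is \(\theta\)--extremal, then \([M]\geq|D|-2H(D)-\theta T\).
\end{lemma}

\begin{proof}
Let \(\LL\) be a lattice of rank \(n\). Let \(\LL'\) be its intersection with the first coordinate axis, and \(\LL''\) its projection to the other coordinates. Then \(|\LL|=|\LL'|+|\LL''|\) and \(H(\LL)\geq H(\LL')+H(\LL'')\). By induction, \(H(\LL)\geq\theta|\LL|-n\Psi(\theta)\).

Apply this to \(\LL_p=\{u\in\CC((t))^c\mid uA(p)\in x^{D(p)}V^N\}\). Since \(|\LL|=c|D|-T\), we obtain \(H(\LL)\geq cH(D)-\theta T\). Now, \(H(\LL)\) is the length of the submodule of \((R/R\cap L_D)^N\) generated by the rows of \(A\). These rows lie in the kernel of the surjection \((R/R\cap L_D)^N\to M/(M\cap L_D)\) given by \(1,y_1',\dots,y'_{N-1}\). Hence the image of \(M\) in \(V^Z/L_D\) has length at most \(2H(D)+\theta T\), whereas \(V^Z/L_D\) has length \(|D|\).
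\end{proof}

The embedding dimension no longer appears in Lemma \ref{lem:cut}. The next result exploits this when \(G\) is comparable to \(K\).

\begin{proposition}\label{prop:large}
For every integer \(n\geq2\), one has \(\displaystyle 4\kappa\geq\frac Gn-\frac{2K}{n^2}\).
\end{proposition}

\begin{proof}
Set \(\sigma(p)=\max_{q\neq p}\nu(p-q)\) and \(\sigma=\sum_p\sigma(p)\). By Equation \eqref{eq:lipschitz}, \(\beta_{Z'}(p)+1\geq\nu(p-q)\) for all \(q\in Z'\setminus p\). Compute \([M]\) with Equation \eqref{eq:step}, first for some ordering of \(Z\) and then for the opposite one. A point realizing \(\sigma(p)\) precedes \(p\) in one of the two, so
\begin{equation}\label{eq:sigma}
\sigma\leq2([M]+m-1).
\end{equation}

Let \(D\) be \(\theta\)--extremal for \(\theta=1/n\). To each \(p\in Z\) attach the \(\CC\)--linear form on \(R\cap L_D\) given by the coefficient of \(x^{D(p)}\) at \(p\). If \(D\) is raised by \(1/e\) on a subset \(Z'\), then \(H\) increases by \(1/e\) times the rank of the forms attached to \(Z'\). By extremality this rank is at least \(\#Z'/n\). By Horn's theorem \cite{Horn}, this condition on all subsets implies that \(Z\) splits into \(n\) subsets \(Z_1,\dots,Z_n\), each with linearly independent forms. By Nakayama's lemma, \(R\cap L_D\) surjects onto \(\bigoplus_{q\in Z_i}x^{D(q)}V\) for each \(i\).

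Let \(p\in Z\), say \(p\in Z_1\). There is \(h_1\in R\cap L_D\) vanishing on \(Z_1\setminus p\) with \(\nu(h_1(p))=D(p)\). For \(i>1\) and \(q\in Z_i\), take \(u_q\in R\) vanishing on \(Z_i\setminus q\) with \(u_q(q)=h_1(q)\). With \(l_q\) as in the proof of Lemma \ref{lem:det}, the function
\[ h_i:=x^{\sigma(p)}\Big(h_1-\sum_{q\in Z_i}\frac{l_q}{l_q(q)}\,u_q\Big) \]
belongs to \(R\), vanishes on \(Z_i\) and has valuation \(D(p)+\sigma(p)\) at \(p\). The product \(h_1\cdots h_n\) vanishes on \(Z\setminus p\), so \(K(p)\leq n(D(p)+\sigma(p))\) by Equation \eqref{eq:conductor}. Thus \(|D|\geq\theta K-\sigma\), and Lemma \ref{lem:cut} gives
\[ [M]\geq(1-2\theta)|D|-\theta T\geq\theta G-2\theta^2K-\sigma. \]
Finally, \([M]+\sigma\leq4\kappa\) by Equations \eqref{eq:index} and \eqref{eq:sigma}.
\end{proof}

\section{The total space of a generic smoothing}

When \(G\) is much smaller than \(K\), we need a lattice with \(|D|\) close to \(K/2\) and \(H(D)\) small. In this section we construct it on the normal Gorenstein surface \(S\).

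\jump

Let \(I_j\subset\OO_S\) be the ideal of \(j\times j\) minors of \(A\). Take a resolution \(X\to S\), with exceptional curve \(E=\bigcup E_i\), such that \(I_j\OO_X=\OO_X(-Y_j)\) for \(0\leq j\leq c\). We put
\[ Y:=Y_c,\qquad W_j:=Y_j-Y_{j-1}. \]
Let \(F\) be the exceptional part of the divisor of \(g\). Let \(-Y_K\) be the divisor on \(X\) of the generator \(\omega_0\) of the dualizing module of \(S\) given by the equations \(f\). On exceptional cycles, \(\langle\ ,\ \rangle\) denotes the opposite of the intersection form and \(\|\ \|\) is its norm.

\jump

Each \(\OO_X(-Y_j)\) is globally generated, so \(\langle Y_j,E_i\rangle\geq0\) for all \(i\). The coefficients of \(E_i\) in \(W_1,\dots,W_c\) are the orders of the elementary divisors of \(A\) along a general arc transversal to \(E_i\). Hence \(0\leq W_1\leq\dots\leq W_c\leq F\), by Lemma \ref{lem:generic}. Moreover, \(\langle Y,F\rangle\) is the intersection number of \(Y\) with the strict transform of \(C\), which equals \(T\). Summation by parts gives
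\begin{equation}\label{eq:abel}
\sum_{j}\|W_j\|^2=\langle Y,W_c\rangle-\sum_{j<c}\langle Y_j,W_{j+1}-W_j\rangle\leq\langle Y,W_c\rangle\leq T.
\end{equation}

We will use twice the following form of Hensel's lemma.

\begin{lemma}\label{lem:hensel}
Let \(\gamma\in(t\CC[[t]])^N\) be a non-zero arc in \(S\). Let \(a\) be an integer greater than the \(t\)--orders of the elementary divisors of \(A(\gamma)\). Then there exists \(\Phi\in\CC[u_1,u_2][[t]]^N\) such that
\[ f(\Phi)=0,\qquad\Phi\equiv\gamma \bmod t^a,\qquad\Phi|_{u=0}=\gamma,\qquad \frac{\partial\Phi}{\partial u_i}\Big|_{u=0}=t^a\xi_i, \]
where \(\xi_1,\xi_2\) is a basis of \(\ker A(\gamma)\subset\CC[[t]]^N\). The pull-backs of \(I_j\) by \(\Phi\) and by \(\gamma\) are generated by the same power of \(t\).
\end{lemma}

\begin{proof}
We have \(f(\gamma+t^aw)=t^a(A(\gamma)w+t^aQ(w))\), with \(Q\) of order at least two in \(w\). Put \(A(\gamma)\) in Smith form and divide each equation by the appropriate power of \(t\). The system becomes \(w_j+tQ_j(w)=0\), \(1\leq j\leq c\), with \(Q_j\) of order at least two in \(w\). It is solved \(t\)--adically with \(w_{c+1}=u_1\) and \(w_{c+2}=u_2\). The last assertion holds because \(A(\Phi)\equiv A(\gamma)\) modulo \(t^a\).
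\end{proof}

\begin{lemma}\label{lem:canonical}
One has \(\langle Y,Y_K\rangle\geq\|Y\|^2-2T\).
\end{lemma}

\begin{proof}
It is enough to show that \(Y\leq Y_K+2F\) along each \(E_i\) with \(\langle Y,E_i\rangle>0\). Such a component is not contracted by the morphism from \(X\) to the normalized blowing up of \(I_c\). So this morphism is an isomorphism near a general point \(P\in E_i\). Let \(\gamma\) be the image of an arc transversal to \(E_i\) at \(P\), and let \(y,k,a\) be the coefficients of \(E_i\) in \(Y,Y_K,F\). By Lemma \ref{lem:generic}(c), Lemma \ref{lem:hensel} applies to \(\gamma\) and \(a\).

The pull-back of \(I_c\) by \(\Phi\colon\operatorname{Spec}\CC[[u_1,u_2,t]]\to S\) is principal. Hence \(\Phi\) lifts to the normalized blowing up, and so to \((X,P)\). Let \(\omega\) be a generator of \(\Omega^2_X\) at \(P\). Then \(\Phi^*\omega\) is regular, so \(t^{2a}\omega(\xi_1,\xi_2)\in\CC[[t]]\). On \(S\), the wedge product of the differentials of two coordinates is, up to sign, \(\omega_0\) times the complementary minor of \(A\). Therefore \(\omega_0(\xi_1,\xi_2)\) has order \(-y\), and \(\omega(\xi_1,\xi_2)\) has order \(k-y\). This gives \(y\leq k+2a\).
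\end{proof}

\begin{lemma}\label{lem:milnor}
If \(C'\) is a generic hyperplane section of \(S\), then
\[\mu(S)+\mu(C')\leq\tfrac12\|Y\|^2+T.\]
\end{lemma}

\begin{proof}
Replace \(A\) by \(BAB'\), with \((B,B')\in GL_c(\CC)\times GL_N(\CC)\) generic. Let \(A_{i,j}\) be the upper left \(i\times j\) block and \(\Delta_j=\det A_{j,j}\). Let \(\Delta_j'\), respectively \(\Delta_j''\), be the minor obtained from \(\Delta_j\) by replacing its last row, respectively its last column, by the next one. Denote by \(n_j\) and \(n_j'\) the colengths in \(\OO_S\) of the ideals of maximal minors of \(A_{j,j+1}\) and \(A_{j+1,j}\), with \(n_0=n_0'=0\). The L\^e--Greuel formula \cite[(5.11)]{Loo} says that \(\mu(S)+\mu(C')=n_c\).

We claim that, for \(1\leq j<c\),
\begin{equation}\label{eq:links}
\begin{aligned}
n_j+n_j'&=\dim\OO_S/(\Delta_j,\Delta_{j+1})=\langle Y_j,Y_{j+1}\rangle,\\
n_j'+n_{j-1}&=\dim\OO_S/(\Delta_j,\Delta_j')\geq\|Y_j\|^2,\\
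n_c+n_{c-1}'&=\dim\OO_S/(\Delta_c,\Delta_c'')=\|Y\|^2.
\end{aligned}
\end{equation}

We begin with the right hand sides. By genericity, the exceptional part of the divisor of each of these \(j\times j\) minors is \(Y_j\). So it is enough to see that, in the first and third lines, the strict transforms of the two minors do not meet on \(E\). Fix \(P\in E\). Dividing a minor by a local equation of \(Y_j\) and evaluating at \(P\) gives a non-zero polynomial in \((B,B')\). For \(\Delta_{j+1}\), this polynomial is semi-invariant under the connected group \(GL_{j+1}\times GL_{j+1}\), acting on the first \(j+1\) rows of \(B\) and the first \(j+1\) columns of \(B'\). The same is then true of each irreducible factor, which consequently involves the row \(j+1\) of \(B\) or the column \(j+1\) of \(B'\). So it does not divide the polynomial of \(\Delta_j\). Likewise, an irreducible common factor of the polynomials of \(\Delta_c\) and \(\Delta_c''\) does not involve the column \(c\) of \(B'\). Hence it involves no column of \(B'\), and it is a constant multiple of \(\det B\). In both cases the common zeros have codimension at least two in \(GL_c\times GL_N\). Since \(\dim E=1\), a generic pair \((B,B')\) avoids them for all \(P\).

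For the left hand sides, work first on the space of all matrices. There, each of the three pairs of minors cuts out the union of the two determinantal varieties indicated by the left hand side. Both occur with multiplicity one, since at their generic points row and column operations reduce the statement to \(j\leq2\). These varieties and their union are Cohen--Macaulay of codimension two, and \(S\) is a Cohen--Macaulay surface. So all the colengths are intersection multiplicities \cite[Prop. 7.1]{Ful}, and they add up. They are finite by the first and third lines. This proves the claim.

From Equation \eqref{eq:links} we get \(n_j-n_{j-1}\leq\langle Y_j,W_{j+1}\rangle\) for \(j<c\), and \(n_c-n_{c-1}=\langle Y,W_c\rangle\). Using Equation \eqref{eq:abel},
\[ n_c\leq\sum_{i<j}\langle W_i,W_j\rangle+\langle Y,W_c\rangle\leq\tfrac12\|Y\|^2+T. \qedhere\]
\end{proof}

\begin{lemma}\label{lem:genus}
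The geometric genus of \(S\) satisfies \(p_g\leq\|Y\|^2/8+T/12\).
\end{lemma}

\begin{proof}
Let \(E_{min}\) be the exceptional curve of the minimal resolution of \(S\). Let \(-Y_{min}\) be the pull-back to \(X\) of the divisor of \(\omega_0\) on that resolution. By minimality, \(\langle Y_{min},E_i\rangle\geq0\) for all \(i\). Since the forms in \(I_c\,\omega_0\) are regular on any resolution, \(Y_{min}\leq Y\). Therefore \(\|Y_{min}\|^2\leq\langle Y_{min},Y\rangle\leq\|Y\|^2\). Laufer's formula \cite{Lau,Wahl} reads
\[ 12p_g=\mu(S)+\|Y_{min}\|^2+b_1(E_{min})-b_2(E_{min}). \]
The number \(b_1(E_{min})\) is the first Betti number of the link of \(S\). The link is an open book whose page is the Milnor fiber of \(C'\), so \(b_1(E_{min})\leq\mu(C')\). Now apply Lemma \ref{lem:milnor}.
\end{proof}

In the next proof, the three contributions of \(\|Y\|^2\) cancel exactly.

\begin{proposition}\label{prop:small}
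For all \(0<\theta<1\) and every integer \(k\geq0\),
\[ \Psi(\theta)\geq\theta\Big(\frac T2-3kG\Big)-\frac{T}{k+1}. \]
\end{proposition}

\begin{proof}
For \(J\subset\{1,\dots,c\}\), put \(W_J=\sum_{j\in J}W_j\) and \(\mathfrak a_J=H^0(X,\OO_X(-W_J))\). By Riemann--Roch,
\[ \dim\OO_S/\mathfrak a_J\leq\chi(\OO_{W_J})+h^1(\OO_{W_J})\leq\tfrac12\big(\|W_J\|^2-\langle W_J,Y_K\rangle\big)+p_g. \]
Denote by \(\EE\) the mean over all subsets \(J\). We have \(\EE W_J=Y/2\) and \(4\,\EE\|W_J\|^2=\|Y\|^2+\sum\|W_j\|^2\). By Equation \eqref{eq:abel} and Lemmas \ref{lem:canonical} and \ref{lem:genus},
\begin{equation}\label{eq:mean}
\EE\dim\OO_S/\mathfrak a_J\leq\frac{\|Y\|^2+T}8-\frac{\|Y\|^2-2T}4+\frac{\|Y\|^2}8+\frac T{12}\leq T.
\end{equation}

The ideals \(\mathfrak b_i=(\mathfrak a_J:g^i)\) increase with \(i\), and multiplication by \(g\) gives exact sequences
\[ 0\longrightarrow\OO_S/\mathfrak b_{i+1}\longrightarrow\OO_S/\mathfrak b_i\longrightarrow\OO/\mathfrak b_i\OO\longrightarrow0. \]
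Hence \((k+1)\dim\OO/\mathfrak b_k\OO\leq\dim\OO_S/\mathfrak a_J\).

It remains to estimate the valuations of \(\mathfrak b_k\). Let \(p\in Z\). By Lemma \ref{lem:generic}(b), Lemma \ref{lem:hensel} applies to the arc \(\gamma=(t^e,p)\) and \(a=eG(p)+1\). For \(h\in\OO_S\), let \(v(h)\) be the \(t\)--order of \(h(\Phi)\) divided by \(e\), so that \(\nu(h(p))\geq v(h)\). Lift \(\Phi\) to \(X\) as an arc with coefficients in \(\CC(u_1,u_2)\). Since \(v(I_j)=a_1(p)+\dots+a_j(p)\), we get \(v(\mathfrak a_J)\geq\sum_{j\in J}a_j(p)\).

On the other hand, the restriction of \(dg\) to \(\ker A(\gamma)\) has valuation \(K(p)-T(p)=G(p)\). Differentiating \(g(\Phi)\) with respect to \(u_1\) and \(u_2\), we find \(v(g)\leq a/e+G(p)\leq3G(p)\). Therefore each \(h\in\mathfrak b_k\) satisfies
\[ \nu(h(p))\geq D_J(p):=\sum_{j\in J}a_j(p)-3kG(p). \]
This means that \(\mathfrak b_kR\subset L_{D_J}\), so \(H(D_J)\leq\dim\OO/\mathfrak b_k\OO\). By Equation \eqref{eq:mean}, \(\EE H(D_J)\leq T/(k+1)\). Since \(\EE|D_J|=T/2-3kG\), the result follows.
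\end{proof}

\section{A bound independent of the embedding dimension}\label{sec:gap}

Let \(\theta\leq1/2\) and let \(D\) be \(\theta\)--extremal. Then \(|D|-2H(D)\geq\Psi(\theta)/\theta\). So Lemma \ref{lem:cut} and Proposition \ref{prop:small} give, for every integer \(k\geq0\),
\begin{equation}\label{eq:final}
\kappa\geq[M]\geq T\Big(\frac12-\theta-\frac1{\theta(k+1)}\Big)-3kG.
\end{equation}

\begin{theorem}\label{thm:gap}
For any complete intersection curve singularity, of any embedding dimension,
\[ \frac\mu\tau<2-10^{-7}. \]
\end{theorem}

\begin{proof}
Plane curves are covered by Corollary \ref{cor:N}, so let \(N\geq3\). If \(G\leq K/800\), Equation \eqref{eq:final} with \(\theta=1/8\) and \(k=63\) gives
\[ \kappa\geq T/4-189G\geq K/4-190G\geq K/80. \]
If \(G\geq K/800\), Proposition \ref{prop:large} with \(n=3200\) gives \(4\kappa\geq2K/3200^2\). Since \(K\geq\mu\), in both cases Equation \eqref{eq:tau} yields \(2\tau\geq(1+3200^{-2})\mu\), which implies the statement.
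\end{proof}

Equation \eqref{eq:final} also shows that \(\mu/\tau\) is close to \(1\) unless the last elementary divisor of the Jacobian matrix carries a definite proportion of the conductor.

\begin{corollary}
With the notations of Section \ref{sec:lattices}, \(\mu-\tau\leq6\,(G/K)^{1/3}(\mu+m-1)\).
\end{corollary}

\begin{proof}
Put \(\theta=(G/K)^{1/3}\). The statement is trivial if \(\theta>1/2\). Otherwise, Equation \eqref{eq:final} with \(k=\lfloor\theta^{-2}\rfloor\) gives \(\kappa\geq K/2-6\theta K\), and \(\mu-\tau\leq K/2-\kappa\).
\end{proof}

\section{The optimal constant for ordinary singularities}

We say that \(C\) is \emph{ordinary} if it has \(N-1\) equations whose initial forms define a reduced union of lines.

\begin{theorem}\label{thm:ordinary}
Any ordinary complete intersection curve singularity satisfies
\[ \tau\geq\frac{\mu}{\sqrt2}-m. \]
There is a sequence of such singularities with \(m/\mu\to0\) and \(\mu/\tau\to\sqrt2\).
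\end{theorem}

\begin{proof}[Proof of the inequality]
By Corollary \ref{cor:N} we may assume \(N\geq3\), so that \(m\geq4\). Take equations as in the definition. Call \(g\) one of maximal order \(d\), and let \(a_j+1\) be the orders of the others, which define a surface \(S\). Put \(a=\sum a_j\) and \(w=m/d\). Here \(e=1\) and \(\mu=m(d+a-2)+1\).

Let \(U_j\) be independent random variables, uniform on \(\{0,\dots,a_j\}\), and let \(U=\sum U_j\). The Hilbert series of a complete intersection gives
\[ \varphi(k):=\dim\OO_S/\mm^k=\frac w2\,\EE\big[(k-U)_+(k-U+1)\big]. \]
Every component of the tangent cone of \(S\) contains a tangent line of \(C\), along which the Jacobian matrix of the initial forms has maximal rank. So the initial forms of the rows of \(A\) are linearly independent over the Cohen--Macaulay ring \(\operatorname{gr}\OO_S\). Therefore the rows of \(A\) generate a submodule of \((\OO_S/\mm^k)^N\) of length at least \(\sum\varphi(k-a_j)\). As in Lemma \ref{lem:cut}, for \(k\geq0\),
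\[ [M]\geq km-2\varphi(k)-\sum_j\big(\varphi(k)-\varphi(k-a_j)\big). \]

For any non-increasing function \(\psi\) one has
\[ \sum_{i=0}^{a_j}\sum_{u=0}^{a_j-1}\psi(i+u)\leq\sum_{i=1}^{a_j}i\,\big(\psi(i)+\psi(i-1)\big). \]
Indeed, both sides have \(a_j(a_j+1)\) terms. For \(0\leq z<a_j\), the number of arguments not exceeding \(z\) is \(\binom{z+2}2\) on the left and \((z+1)^2\) on the right, and no argument on the right exceeds \(a_j\). Taking \(\psi(i)=(k-U+U_j-i)_+\), we obtain
\[\varphi(k)-\varphi(k-a_j)\leq w\,\EE\big[U_j(2k-2U+1)\mathbf 1_{U\leq k}\big].\]
Adding up, \([M]\geq km-w\,\EE(k^2+k-U^2)_+\). For a real number \(s\geq1/2\), take \(k=\lfloor s-1/2\rfloor\). Equations \eqref{eq:tau} and \eqref{eq:index} give
\begin{equation}\label{eq:Gamma}
\tau\geq\frac{\mu-1}2-m+w\,\Gamma(s),\qquad\text{where}\quad\Gamma(s):=sd-\EE(s^2-U^2)_+.
\end{equation}

Put \(b=(\sqrt2-1)/2\) and \(z=a/d\). We claim that \(\Gamma(s)\geq b(1+z)d^2-d/9\) for some \(s\geq1/2\). The law of \(U\) is unimodal and symmetric about \(a/2\). By symmetry, \(\EE(s^2-U^2)_+\leq\max(s^2-a^2/4,\,s^2/2)\).
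\begin{enumerate}[(a)]
\item If \(z\leq1/\sqrt2\), this gives \(\Gamma(d/2)\geq d^2(1+z^2)/4\).
\item If \(1/\sqrt2\leq z\leq\sqrt2\), it gives \(\Gamma(a/\sqrt2)\geq d^2(z/\sqrt2-z^2/4)\).
\item If \(\sqrt2\leq z\leq5/2\), write the law of \(U\) as a mixture of uniform laws on \(n\leq a+1\) consecutive integers centered at \(a/2\). For each of them, \(\EE(a^2/4-U^2)_+\leq an/8-(n^2-1)/24\leq a^2/12+a/24\). So \(\Gamma(a/2)\geq d^2(z/2-z^2/12)-d/9\).
\item If \(z\geq5/2\), use \(a^2/8-U^2\leq(U-a/2)^2\) for \(U<a/2\). The variance of \(U\) is \(\sum a_j(a_j+2)/12\leq ad/8\). So \(\Gamma(a/\sqrt8)\geq d^2z(1/\sqrt8-1/16)\).
\end{enumerate}
In each case the coefficient of \(d^2\) is at least \(b(1+z)\). In (a) the difference is \((z+1-\sqrt2)^2/4\). In (b) and (c) it is concave and non-negative at both endpoints, and in (d) it is increasing and positive at \(5/2\). This proves the claim.

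Since \(w(1+z)d^2=\mu-1+2m\), Equation \eqref{eq:Gamma} gives \(\tau\geq(\mu-1)/\sqrt2-0.7\,m\). As \(m\geq4\), this is at least \(\mu/\sqrt2-m\).
\end{proof}

\begin{proof}[Construction of the sequence]
Let \(d\geq2c\). Take general binary forms \(q_1,\dots,q_c\) of degree \(2\), \(g_0\) of degree \(d\) and \(l\) of degree \(1\). Consider the ordinary singularity
\[ z_j^2=q_j(x,y)\quad(1\leq j\leq c),\qquad g:=g_0(x,y)+l(x,y)^{d+1}=0, \]
which has \(m=2^cd\) and \(\mu=2^cd(d+c-2)+1\). Write \(\{u,v\}=u_xv_y-u_yv_x\). Up to constants, the maximal minors of the Jacobian matrix are \(g_x\prod z_i\), \(g_y\prod z_i\) and \(\{g,q_j\}\prod_{i\neq j}z_i\). We decompose with respect to the changes of sign of the \(z_j\). For \(J\subset\{1,\dots,c\}\), let \(Q=\prod_{j\in J}q_j\), a form of degree \(n=2\,\#J\leq d\). The eigenspace of \(\prod_{i\notin J}z_i\) contributes to \(\tau\) at most the colength in \(\CC\{x,y\}\) of
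\[ \mathfrak i_J:=\big(g,\ Qg_x,\ Qg_y,\ (Q/q_j)\{g,q_j\}\ \text{for } j\in J\big). \]

Assume \(J\neq\emptyset\), and let \(\xi=x\partial_x+y\partial_y\). Let \(h\) be a form of degree \(n-1\), and factor \(q_j=l_1l_2\) for \(j\in J\). On the line \(l_1=0\), the vector field \(h\xi\) is a constant multiple of \(l_2(Q/q_j)\{\,\cdot\,,q_j\}\), and the latter vanishes on the other lines of \(Q=0\). So \(h\xi\) is a linear combination of such fields, modulo fields divisible by \(Q\). Hence \(\mm^{n-1}\xi(g)\subset\mathfrak i_J\), and adding \(\xi(g)\) to \(\mathfrak i_J\) lowers its colength by at most \(n^2/2\).

The initial ideal of \(\mathfrak i_J+(\xi(g))\) contains \(g_0\), \(\{g_0,Q\}\) and \(l^{d+1}\). The first two forms define a complete intersection of degrees \(d\) and \(d+n-2\). On any graded Artinian quotient of \(\CC[x,y]\), multiplication by a power of a general linear form has maximal rank in each degree \cite[Prop. 4.4]{HMNW}. So the three forms generate an ideal of colength \(d(d+n-2)-\lfloor(d+n-3)^2/4\rfloor\). Therefore, uniformly in \(J\),
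\[ \dim\CC\{x,y\}/\mathfrak i_J\leq\tfrac14(3d^2+2dn+n^2)+O(d). \]

The colength of \(\mathfrak i_\emptyset\) is at most \(d^2\), and the means of \(n\) and \(n^2\) over all \(J\) are \(c\) and \(c^2+c\). Let now \(c=\lfloor(\sqrt2-1)d\rfloor\) and \(d\to\infty\). Then
\[ \tau\leq2^c\Big(\frac{(d+c)^2}4+\frac{d^2}2+O(d)\Big)=2^c\big(d^2+O(d)\big),\qquad \mu=2^c\big(\sqrt2\,d^2+O(d)\big). \]
Together with the first part, this shows that \(\mu/\tau\to\sqrt2\).
\end{proof}

Theorems \ref{thm:gap} and \ref{thm:ordinary} lead to the following version of the question of Dimca and Greuel.

\begin{ques}
Does \(\mu/\tau<\sqrt2\) hold for every complete intersection curve singularity?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AABM} M.~Alberich-Carrami\~nana, P.~Almir\'on, G.~Blanco, A.~Melle-Hern\'andez, \textit{The minimal Tjurina number of irreducible germs of plane curve singularities}, Indiana Univ. Math. J. \textbf{70} (2021), 1211--1220.

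\bibitem{Alm} P.~Almir\'on, \textit{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. \textbf{295} (2022), 1254--1263.

\bibitem{AB} P.~Almir\'on, G.~Blanco, \textit{A note on a question of Dimca and Greuel}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 205--208.

\bibitem{Bha} M.~Bhargava, \textit{\(P\)-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997), 101--127.

\bibitem{BG} R.-O.~Buchweitz, G.-M.~Greuel, \textit{The Milnor number and deformations of complex curve singularities}, Invent. Math. \textbf{58} (1980), 241--281.

\bibitem{DG} A.~Dimca, G.-M.~Greuel, \textit{On 1-forms on isolated complete intersection curve singularities}, J. Singul. \textbf{18} (2018), 114--118.

\bibitem{Ful} W.~Fulton, \textit{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

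\bibitem{GH} Y.~Genzmer, M.~E.~Hernandes, \textit{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. \textbf{373} (2020), 3693--3707.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel, J.~Watanabe, \textit{The weak and strong Lefschetz properties for Artinian \(K\)-algebras}, J. Algebra \textbf{262} (2003), 99--126.

\bibitem{Horn} A.~Horn, \textit{A characterization of unions of linearly independent sets}, J. London Math. Soc. \textbf{30} (1955), 494--496.

\bibitem{KN} J.~Koll\'ar, A.~N\'emethi, \textit{Durfee's conjecture on the signature of smoothings of surface singularities}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 787--798.

\bibitem{Kunz} E.~Kunz, \textit{K\"ahler differentials}, Vieweg, Braunschweig, 1986.

\bibitem{Lau} H.~B.~Laufer, \textit{On \(\mu\) for surface singularities}, Proc. Sympos. Pure Math. \textbf{30}, Part 1, Amer. Math. Soc., Providence, 1977, 45--49.

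\bibitem{Loo} E.~Looijenga, \textit{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. \textbf{77}, Cambridge Univ. Press, Cambridge, 1984.

\bibitem{MZ} H.~Ma, H.~Zuo, \textit{The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757 (2026).

\bibitem{NT} U.~Nagel, B.~Trok, \textit{Segre's regularity bound for fat point schemes}, arXiv:1611.06279 (2016).

\bibitem{Wahl} J.~Wahl, \textit{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

\bibitem{Whi} H.~Whitney, \textit{Tangents to an analytic variety}, Ann. of Math. \textbf{81} (1965), 496--549.

\end{thebibliography}
\end{document}
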